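\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\toF}{\Rightarrow}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\Alg}{\Cat.(F,G)}
\newcommand{\elt}{{\textstyle\int^{\Cat}\!F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Initiality by a Single Induction]{Initiality of Quotient
Inductive-Inductive Types by a Single Induction}
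\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altenkirch, Capriotti, Dijkstra, Kraus and Nordvall Forsberg showed that an
algebra for a quotient inductive-inductive type is initial exactly when it
satisfies the section induction principle. Their proof, like later ones, first
equips the category of algebras with limits, and then applies induction to a
product to find a homomorphism and to an equaliser to show that it is unique.
We prove the same theorem by constructing one algebra and applying induction
once. The algebra lies over the diagram of \emph{all} homomorphisms between two
given algebras, and no universal property of it has to be verified. A section
yields a homomorphism together with the proof that every other one is equal
to it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Martin-L\"of type theory, an inductive type can be characterised in two
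ways: by its elimination rules, or as an initial algebra. Quotient
inductive-inductive types (QIITs) are inductive definitions of several sets,
which may be indexed over each other and may have constructors for equalities.
The Cauchy reals of~\cite{hott} are an example. Altenkirch et al.~\cite{qiit}
associate a category of algebras with such a definition, and their main theorem
says that the two characterisations still agree.

The substantial direction leads from induction to initiality. The customary
argument defines a homomorphism by recursion, and then proves by a further
induction that it is the only one. These two steps can be replaced by one, as
the natural numbers already show.

\begin{example}[Natural numbers]\label{ex:nat}
Let $(N,0,S)$ be a set with a point and an endofunction which satisfies the
induction principle, and let $(Y,y_0,t)$ be any other set with such structure.
Consider the motive
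\[
  Q(n) \defeq \Sigma\, y : Y.\ \big((f : \Hom(N,Y)) \to f(n) = y\big),
\]
which asks for a value that every homomorphism takes at $n$. The value $y_0$
works for $0$, and if $y$ works for $n$, then $t(y)$ works for $S(n)$.
Induction gives a function $c : N \to Y$ such that $f(n) = c(n)$ for all $f$ and
$n$, and the computation rules say that $c$ is a homomorphism. Hence
$\Hom(N,Y)$ is contractible.
\end{example}

The motive quantifies over homomorphisms before any of them is known to exist.
Its total space is the limit of the diagram which has the two vertices $N$ and
$Y$ and all homomorphisms as arrows. Described like this, the argument makes
sense for arbitrary QIITs.

\subsubsection*{Contributions}

We prove the main theorem of~\cite{qiit} under its original hypotheses and with
its original conclusion, an equivalence of types. The whole proof consists of
Lemma~\ref{lem:cone} and Theorem~\ref{thm:main}. It takes one limit in the
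underlying category, uses the hypothesis on the constructor for that limit
only, and invokes induction once. It does not need the completeness of the
category of algebras, the description of relative continuity by pullbacks on
which~\cite{qiit} bases that result, or a separate uniqueness argument.

As in~\cite{qiit}, the theorem concerns a constructor added to a category which
is assumed to be complete. Section~\ref{sec:iteration} plays no part in its
proof. There we check that the one kind of limit we use is available at every
stage of a signature, so that nothing has to be imported from~\cite{qiit} in
order to apply the result to a list of sorts and constructors.

\subsubsection*{Related Work}

The theorem and the setting are due to Altenkirch et al.~\cite{qiit}. Awodey,
Gambino and Sojakova~\cite{ags} prove the corresponding statement for W-types,
and Sojakova~\cite{sojakova} for a class of higher inductive types.
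Kock~\cite[Appendix]{kock} presents the two-step argument in a category with
finite limits. Kaposi, Kov\'acs and Altenkirch~\cite{kka}, and Kov\'acs and
Kaposi~\cite[Theorem~1]{kk}, treat syntactic QIIT signatures by building a
category with families of algebras. There, constant families and identity types
take over the roles of products and equalisers.

Our ingredients are familiar. The idea of equalising a whole hom-set comes from
Freyd's criterion for the existence of an initial
object~\cite[Section~V.6]{maclane}. In that proof, a weakly initial object is
obtained first, as a product, and its endomorphisms are equalised afterwards.
The diagram shape we use is the usual one for wide equalisers, as found for
instance in Mathlib~\cite{mathlib}. Defining a constructor on a limit by its
components is the standard way to lift limits to algebras, and it also
underlies~\cite[Section~3.5]{qiit}. The last paragraph of the proof of
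Theorem~\ref{thm:main} is a rearrangement of the corresponding step
in~\cite{qiit}. What we add is the observation that a single cone, over a
hom-set not yet known to be inhabited, gives existence and uniqueness together.
We have not seen the theorem proved in this way.

\subsubsection*{Preliminaries}

The metatheory is that of~\cite{qiit}: Martin-L\"of type theory with function
extensionality. We use neither univalence nor choice. Categories are
precategories in the sense of~\cite{hott}, so their hom-types are sets.
Existence is always expressed by $\Sigma$-types, and bijections come with their
inverses. As in~\cite[Section~2]{qiit}, a diagram is \emph{small} if the objects
and the hom-types of its shape are sets, and a category is \emph{complete} if
all small diagrams have limits. (Remark~\ref{rem:size} deals with universe
levels.)

For a functor $F : \Cat \toF \Set$, the category of elements $\elt$ has objects
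$(X,x)$ with $x : FX$. Its morphisms $(X,x) \to (Y,y)$ are those $f : X \to Y$
for which $F(f)\,x = y$, and we denote them by the same letter $f$.

\section{Algebras}\label{sec:algebras}

We recall the notion of algebra from~\cite[Section~3.1]{qiit}, and then
construct the one algebra that we need.

\subsection{Constructors and Homomorphisms}

\begin{definition}[Constructor specifications]\label{def:spec}
Let $F : \Cat \toF \Set$ be a functor. A functor $G : \elt \toF \Set$ is
\emph{relatively continuous} if it takes a cone over a small diagram to a limit
cone whenever the underlying cone in $\Cat$ is a limit cone. If $\Cat$ is
complete and $G$ is relatively continuous, we call $(F,G)$ a \emph{constructor
specification} on $\Cat$.
\end{definition}

Here $F$ describes what the constructor takes, and $G$ what it returns. There
is no condition on $F$.

\begin{definition}[Algebras]\label{def:alg}
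An \emph{algebra} is an object $X$ of $\Cat$ with a function
$\theta : (x : FX) \to G(X,x)$. A \emph{homomorphism}
$(X,\theta) \to (Y,\psi)$ is a morphism $f : X \to Y$ of $\Cat$ such that
\begin{equation}\label{eq:hom}
  G(f)(\theta\,x) = \psi\,y \qquad \text{whenever } F(f)\,x = y.
\end{equation}
We write $\Alg$ for the resulting category.
\end{definition}

By path induction, it is enough to check~\eqref{eq:hom} for
$y \defeq F(f)\,x$, which is how the condition is stated in~\cite{qiit}. The
condition is a proposition, so two homomorphisms are equal as soon as they are
equal in $\Cat$.

\subsection{Parallel Families Have Cones}

For a set $I$, consider the category with two objects $0$ and $1$ whose only
morphisms, apart from the identities, are one arrow $0 \to 1$ for each $i : I$.
A diagram of this shape is a \emph{parallel family} $(f_i : X \to Y)_{i : I}$. A
cone over it is an object $L$ with morphisms
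\[
  X \xleftarrow{\ p\ } L \xrightarrow{\ q\ } Y
  \qquad\text{such that } f_i \circ p = q \text{ for all } i : I.
\]
In $\Set$, the limit is the set of pairs $(a,b) : X \times Y$ with
$f_i(a) = b$ for all $i$. Note that the leg $q$ is part of the data, whether or
not $I$ has an element.

\begin{lemma}[Cones of algebras]\label{lem:cone}
Let $(F,G)$ be a constructor specification on $\Cat$. Every parallel family of
homomorphisms $f_i : (X,\theta) \to (Y,\psi)$ has a cone in $\Alg$.
\end{lemma}
\begin{proof}
Let $(L,p,q)$ be the limit of the $f_i$ in $\Cat$. Given $z : FL$, put
$x \defeq F(p)\,z$ and $y \defeq F(q)\,z$. Since $f_i \circ p = q$, we have
$F(f_i)\,x = y$. Thus $((L,z),p,q)$ is a cone over the family
$f_i : (X,x) \to (Y,y)$ in $\elt$, and by relative continuity
\begin{equation}\label{eq:compare}
  \langle G(p),G(q)\rangle : G(L,z) \longrightarrow
  \big\{\, (a,b) : G(X,x) \times G(Y,y) \bigm|
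     G(f_i)\,a = b \text{ for all } i \,\big\}
\end{equation}
is a bijection. The pair $(\theta\,x,\psi\,y)$ lies in the right-hand side,
because each $f_i$ satisfies~\eqref{eq:hom}. Let $\lambda\,z$ be its preimage.
This defines an algebra $(L,\lambda)$, and the equations
$G(p)(\lambda\,z) = \theta\,x$ and $G(q)(\lambda\,z) = \psi\,y$ say that $p$ and
$q$ are homomorphisms.
\end{proof}

\section{Elimination Principles}\label{sec:elimination}

In~\cite{qiit}, the motives and methods of an induction over $X$ are
represented by a homomorphism into $X$, and the eliminator with its computation
rules by a section. From now on, we leave the structure maps of algebras
implicit.

\begin{definition}[Section induction and initiality]
An object $X$ of a category is \emph{section inductive}, respectively
\emph{initial}, if it comes with an element of the type
\begin{align*}
  \Ind(X)  &\defeq (Y) \to (p : \Hom(Y,X)) \to
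                 \Sigma\, s : \Hom(X,Y).\ p \circ s = \id_X, \\
  \Init(X) &\defeq (Y) \to \mathsf{isContr}(\Hom(X,Y)),
\end{align*}
where $Y$ ranges over the objects of the category.
\end{definition}

\begin{theorem}[Section induction is initiality]\label{thm:main}
Let $(F,G)$ be a constructor specification on a complete category $\Cat$. For
every object $X$ of $\Alg$, the types $\Ind(X)$ and $\Init(X)$ are equivalent.
\end{theorem}
\begin{proof}
Suppose that $X$ is section inductive, and let $Y$ be an algebra. By
Lemma~\ref{lem:cone}, the family of \emph{all} homomorphisms $X \to Y$ has a
cone $(L,p,q)$. Let $s$ be a section of $p$. Then $q \circ s : X \to Y$ is a
homomorphism, and every homomorphism $f : X \to Y$ satisfies
\begin{equation}\label{eq:contract}
  f = f \circ p \circ s = q \circ s.
\end{equation}
So $\Hom(X,Y)$ is contractible, and $X$ is initial.

Suppose that $X$ is initial. For any $p : Y \to X$, both $\Hom(X,Y)$ and
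$\Hom(X,X)$ are contractible, and hence so is the type of sections of $p$. By
function extensionality, $\Ind(X)$ is contractible. Thus $\Ind(X)$ and
$\Init(X)$ imply each other, and $\Ind(X)$ is contractible if inhabited, that
is, a proposition. Being a product of propositions, $\Init(X)$ is one as well,
so the two types are equivalent.
\end{proof}

\begin{remark}[Universe levels]\label{rem:size}
One may prefer to call a diagram small only if its shape lies in a fixed
universe. The proof then applies as it stands when the hom-sets of $\Cat$ and
the values of $F$ and $G$ lie in that universe, as they do for the signatures
of Section~\ref{sec:iteration}. The theorem does not depend on this, however.
For any family $(f_i)_{i:I}$ with $I$ small, the computation~\eqref{eq:contract}
gives a homomorphism equal to every $f_i$. Taking $I$ to be empty and to have
two elements shows that $\Hom(X,Y)$ is an inhabited proposition, whatever its
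size.
\end{remark}

\begin{example}[Permutable trees]
The running example of permutable trees in~\cite{qiit} has as algebras the sets
$X$ with $l : X$ and $n : (A \to X) \to X$ such that $n(g \circ e) = n(g)$ for
all $g : A \to X$ and all permutations $e$ of $A$. Given a second algebra
$(Y,l',n')$, our cone is
\[
  L \defeq \{\, (x,y) : X \times Y \mid
     f(x) = y \text{ for all homomorphisms } f : X \to Y \,\}.
\]
It contains $(l,l')$. If $(g_1,g_2) : A \to L$, then
$f(n\,g_1) = n'(f \circ g_1) = n'(g_2)$ for every $f$, so it contains
$(n\,g_1,n'\,g_2)$. The permutation law holds in each component. A section of
$L \to X$ is the recursor together with the proof of its uniqueness.
\end{example}

\section{Sorts and Several Constructors}\label{sec:iteration}

A QIIT signature builds its category of algebras in stages. It starts from the
terminal category, adds the sorts one at a time, and then adds the constructors
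one at a time. In~\cite{qiit}, every stage is shown to be complete, so that the
hypothesis on $\Cat$ is met at the next one. Our proof asks for less. Say that a
category has \emph{parallel limits} if every parallel family has a limit. This
is all that Lemma~\ref{lem:cone} uses of the completeness of $\Cat$, and we now
check that both kinds of step preserve it.

\begin{definition}[Adding a sort]
For a functor $H : \Cat \toF \Set$, the category $\Cat[H]$ has objects $(X,P)$
with $X$ in $\Cat$ and $P : HX \to \Set$. A morphism $(X,P) \to (Y,Q)$ consists
of $f : X \to Y$ and functions $f' : P(x) \to Q(y)$ for all $x$ and $y$ with
$H(f)\,x = y$.
\end{definition}

By path induction, this is the extension step of~\cite[Section~2]{qiit}.

\begin{lemma}[Sorts preserve parallel limits]\label{lem:sorts}
If $\Cat$ has parallel limits, then so does $\Cat[H]$.
\end{lemma}
\begin{proof}
Given $(f_i,f_i') : (X,P) \to (Y,Q)$, let $(L,p,q)$ be the limit of the $f_i$.
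For $z : HL$, put
\[
  R(z) \defeq \{\, (a,b) : P(H(p)\,z) \times Q(H(q)\,z) \mid
     f_i'(a) = b \text{ for all } i \,\}.
\]
The two projections make $(L,R)$ a cone. Take another cone, with vertex $(Z,S)$
and legs $(u,u')$ and $(v,v')$. In a factorisation $(h,h')$ through $(L,R)$, the
morphism $h$ must be the unique one with $p \circ h = u$ and $q \circ h = v$,
and $h'(c)$ must be $(u'(c),v'(c))$. These formulas do define a factorisation,
since the cone equations $f_i'(u'(c)) = v'(c)$ place this pair in $R$.
\end{proof}

\begin{lemma}[Constructors preserve parallel limits]\label{lem:constructors}
If $\Cat$ has parallel limits and $G : \elt \toF \Set$ is relatively continuous,
then $\Alg$ has parallel limits.
\end{lemma}
\begin{proof}
We show that the cone of Lemma~\ref{lem:cone} is a limit. Take another cone,
with vertex $(Z,\zeta)$ and legs $u$ and $v$. There is a unique $h : Z \to L$ in
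$\Cat$ with $p \circ h = u$ and $q \circ h = v$, and it remains to see that $h$
is a homomorphism. Let $w : FZ$ and $z \defeq F(h)\,w$. As $u$ and $p$ are
homomorphisms,
\[
  G(p)\big(G(h)(\zeta\,w)\big) = G(u)(\zeta\,w) = \theta(F(p)\,z)
  = G(p)(\lambda\,z),
\]
and likewise for $v$ and $q$. Since~\eqref{eq:compare} is injective,
$G(h)(\zeta\,w) = \lambda\,z$.
\end{proof}

\begin{corollary}[Arbitrary signatures]
Let $\A$ be obtained from the terminal category by adding finitely many sorts,
and finitely many constructors with relatively continuous targets. Then
$\Ind(X) \simeq \Init(X)$ for every object $X$ of $\A$.
\end{corollary}
\begin{proof}
The terminal category has parallel limits, so by Lemmas~\ref{lem:sorts}
and~\ref{lem:constructors} every stage has them. In particular, parallel
families in $\A$ have cones, and the proof of Theorem~\ref{thm:main} uses
nothing else about the category of algebras.
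\end{proof}

\section{Conclusions and Further Work}\label{sec:conclusion}

Initiality of a section inductive algebra follows from one instance of its
induction principle, whose motive asks for a value on which all homomorphisms
agree. Relative continuity is needed only to make this motive an algebra.

Like the theorem of~\cite{qiit}, our result does not assert that initial
algebras exist, and it is confined to sets. Since~\eqref{eq:contract} has the
form of a contraction, it is natural to ask whether the same motive also
shortens the proofs for higher inductive types. Being a homomorphism is then
structure rather than a property, so Lemma~\ref{lem:cone} would need additional
coherence data. We have not carried this out.

\end{document}
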